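\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MP}{\mathcal{MP}}
\newcommand{\reach}{\rightsquigarrow}

\title{A short proof of the threshold theorem for\\
epidemics on random intersection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the stochastic SIR epidemic, with an arbitrary infectious period
distribution, on a random intersection graph with mixed Poisson clique sizes and
numbers of memberships. Ball, Sirl and Trapman proved that the proportion of the
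population ultimately infected has a two-point limit law, determined by an
infinite-type forward branching process and a single-type backward one. We give
a short proof of their theorem under the same hypotheses. The epidemic is followed
for a fixed number of generations only. A single search of a susceptibility set,
controlled by a random walk with bounded steps, then shows that this set is large
and that the epidemic meets it. The threshold criterion $R_*>1$ and the uniqueness
of the nonzero solution of the survival equation are obtained along the way.
The proof also covers degree distributions that are not mixed Poisson.
\end{abstract}

\noindent\emph{AMS subject classifications.} 60K35, 92D30, 05C80, 60J80.\\
\emph{Keywords.} Epidemic process, random intersection graphs, susceptibility set,
configuration model.

\section{Introduction}

People meet in households, classes and workplaces, so contact networks contain
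many overlapping cliques. Random intersection graphs are among the simplest models
with this feature. Britton et al.\ \cite{BDLL} analysed the early stages of a
Reed--Frost epidemic on such a graph. Ball, Sirl and Trapman \cite{BST} allowed
mixed Poisson degrees and general infectious periods, and found the limiting
probability and size of a large outbreak. Random infectious periods make the
problem one of directed, dependent percolation, so results on undirected giant
components, such as those of \cite{HKV}, do not settle it.

The purpose of this paper is to give a short proof of the limit theorems of
\cite{BST}. The original proof, the only one that we know, truncates the weights at
$\log n$ and follows susceptibility sets for $\log\log n$ generations. It then grows
the epidemic to linear size by comparison with a killed infinite-type branching
process. This requires continuity of the survival probability under several
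approximations, which rests on a uniqueness theorem proved by means of a further
branching process.

We reverse the roles of the two directions. Only the susceptibility set is grown to
linear size, and since it has a single type, a random walk with positive drift is
enough. The epidemic is stopped after a fixed number of generations, and its
boundary serves as a target for that same walk. Consequently we never perturb the
infinite-type process, and no continuity or uniqueness theorem is needed.
Beyond elementary probability, we use only L\'evy's zero--one law and the
extinction criterion for Galton--Watson processes.

Most of the ingredients have been used before. Susceptibility sets and the
combination of forward and backward approximations appear in
\cite{BN,BST09,BST,BarRei}. The reduction of a law of large numbers to the
probability that two random vertices are connected is in the spirit of Penrose
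\cite{Pen}, van der Hofstad \cite{Hof} and van der Hofstad and Pandey \cite{HP}.
Such a reduction leaves the connection probability to be estimated, which is the
main task here. Exploration with positive drift in the configuration model is due
to Molloy and Reed \cite{MR}, and our local coupling is the standard one (see
Section~2 of \cite{BolRio}). Conditioning a weighted graph on its degrees is also a
known device (cf.\ \cite{BDM}), as is deducing uniqueness of a fixed point from
``extinction versus unbounded growth'' (see Section~1.2 of \cite{Swart}). Our
contribution is the one-sided argument of Lemma~\ref{connect}, and the observation
that it needs nothing about the forward process except Lemma~\ref{growth}.

Section~\ref{model} defines the model. Section~\ref{results} introduces the two
branching processes and states the theorems. The forward process is treated in
Section~\ref{forward} and the theorems are proved in Section~\ref{proofs}.
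Section~\ref{extension} records the extension to general degrees that was
anticipated in \cite{BST}. The uniqueness result, which the limit theorems no longer
require, is proved in Appendix~\ref{app}.

\section{Random intersection graphs and epidemics on them}\label{model}

\subsection{Notation}

We write $\MP(A)$ for the Poisson distribution with random mean $A$, and $\tilde A$
for the size-biased version of $A$. If $X$ takes values in $\{0,1,\ldots\}$ and
$0<\E[X]<\infty$, then $\check X$ has the law
\[
\P(\check X=d-1)=d\,\P(X=d)/\E[X]\qquad(d\ge1).
\]
Thus $X\sim\MP(A)$ gives $\check X\sim\MP(\tilde A)$. The mean of $\check X$ may be
infinite, and we set $0\cdot\infty=0$. Convergence in distribution is denoted by
$\Rightarrow$, and ``whp'' means with probability tending to $1$ as $n\to\infty$.

\subsection{Random intersection graphs}

Let $\alpha>0$, and let $A$ and $B$ be nonnegative random variables with
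\[
\mu=\E[A]=\alpha\E[B]\in(0,\infty).
\]
Let $\omega$ consist of two independent i.i.d.\ sequences $(A_i)$ and $(B_j)$ of
copies of $A$ and $B$, and write $\P_\omega$ for probability given $\omega$. The
bipartite multigraph $\mathbb A^{(n)}$ has $n$ \emph{individuals} and
$\lfloor\alpha n\rfloor$ \emph{cliques} as its vertices. Under $\P_\omega$, the numbers
of edges between individual $i$ and clique $j$ are independent Poisson variables with
means $A_iB_j/(\mu n)$. The neighbours of a clique are its \emph{members}. Two distinct
individuals are adjacent in the simple graph $G^{(n)}$ when they are members of a
common clique.

\subsection{SIR epidemics}

Let $\I$ be a random variable with values in $[0,\infty]$. Each individual $u$ has an
infectious period $\I_u$, distributed as $\I$, and for each $y\ne u$ an exponential
variable $\tau_{uy}$ of mean $1$, the time that $u$ takes to contact $y$. These
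variables are independent of each other and of the graph. We call $\I_u$ and
$(\tau_{uy})_y$ the \emph{infection data} of $u$.

Draw an arc from $u$ to $y$ if they are adjacent and $\tau_{uy}\le\I_u$. Say that $u$
\emph{reaches} $y$, written $u\reach y$, if $u=y$ or there is a directed path from $u$
to $y$. Put
\[
\R(v)=\{y:v\reach y\},\qquad \Su(w)=\{u:u\reach w\}.
\]
Then $\R(v)$ is the set ultimately infected in the epidemic started by $v$, and
$\Su(w)$ is the \emph{susceptibility set} of $w$. We write $\R^{(n)}=\R(v)$ when $v$ is
chosen uniformly at random.

\section{Main results and heuristics}\label{results}

\subsection{Early stages of an epidemic}

Let $X\sim\MP(A)$ and $Y\sim\MP(B)$. In dealing with the branching processes we use
only that $X$ and $Y$ have finite positive means and that
\begin{equation}\label{q}
q=\P(\check X=0)>0.
\end{equation}
Here $q=\E[Ae^{-A}]/\mu$.

Define a random tree $\T$ in which individuals and cliques alternate. The root $o$ is
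an individual with $X$ children, every clique has a number of children distributed
as $\check Y$, and every other individual has a number distributed as $\check X$, all
independently. The members of a clique are its parent and its children. The
individuals at depth $2r$ form \emph{generation} $r$. Assign infection data and draw
arcs as above, and let
\[
\Z^f_r=\{u\text{ in generation }r:o\reach u\},\qquad
\Z^b_r=\{u\text{ in generation }r:u\reach o\}.
\]
Since $\T$ is a tree, a child $u$ of a clique with parent $y$ is reached by $o$ if and
only if $o\reach y$ and $y$ reaches $u$ inside that clique. The same holds with all
directions reversed. So $\Z^f$, with individuals typed by their infectious periods,
is the forward branching process of \cite{BST}, and $\Z^b$ is the backward one.
Denote their total sizes by $|\Z^f|$ and $|\Z^b|$, and their survival probabilities by
\[
\rho=\P(|\Z^f|=\infty),\qquad\rho^b=\P(|\Z^b|=\infty).
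\]

In an isolated clique with $m+1$ members, let $T(m)$ be the number of other members
that a given member reaches, and $S(m)$ the number that reach it. Both have mean
$m\pi_m$, where $\pi_m$ is the probability that one specified member reaches another.
The threshold parameter is
\[
R_*=\E[\check X]\,\E[T(\check Y)]=\E[\check X]\,\E[S(\check Y)]\in[0,\infty].
\]

\subsection{Final outcome of an epidemic}\label{backward}

Let $M_s$ be the number of cliques whose parent lies in $\Z^b_s$. Which children of a
clique reach its parent is decided by the infection data of those children alone.
Hence $(M_s)$ is a Galton--Watson process, with $M_0=X$ and offspring variable
\[
\xi=\sum_{i=1}^{S(\check Y)}\check X_i,\qquad \E[\xi]=R_*,
\]
where the $\check X_i$ are independent copies of $\check X$. It survives exactly when
$\Z^b$ does. A Galton--Watson process with $\P(\xi=0)>0$ survives with positive
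probability if and only if $\E[\xi]>1$, and it tends to infinity almost surely on
survival (Chapter~2 of \cite{Jag}). In view of \eqref{q},
\begin{equation}\label{gw}
\rho^b>0\iff R_*>1,\qquad\text{and}\qquad M_s\to\infty\text{ a.s.\ on }\{|\Z^b|=\infty\}.
\end{equation}

Informally, our argument runs as follows. Take two random individuals $v$ and $w$. If
the epidemic from $v$ survives for many generations, then it is about to infect a large
number $N$ of individuals, whose identities have not yet been revealed. If the
susceptibility set of $w$ survives for many generations, then it can be explored for
order $n$ steps. Each step has a chance of order $N/n$ of finding one of those $N$
individuals. So $\P(v\reach w)$ is at least about $\rho\rho^b$, and the local structure
of the graph does the rest.

\subsection{Limit theorems}

Theorems~\ref{small} and~\ref{large} hold under $\P$, and also under $\P_\omega$ for
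almost every $\omega$. They contain Theorems 3.3--3.5, 5.1 and 5.2 of \cite{BST}.
Theorem~\ref{threshold} is Theorem~4.2 of that paper.

\begin{theorem}\label{small}
For each $k\ge1$, $\P(|\R^{(n)}|=k)\to\P(|\Z^f|=k)$ as $n\to\infty$.
\end{theorem}

\begin{theorem}\label{large}
As $n\to\infty$, $n^{-1}|\R^{(n)}|\Rightarrow T_F$, where $T_F$ equals $\rho^b$ with
probability $\rho$ and $0$ otherwise. In particular, if $R_*>1$ and
$0<\varepsilon<\rho^b$, then
\[
\P\bigl(\bigl|n^{-1}|\R^{(n)}|-\rho^b\bigr|<\varepsilon\bigr)\to\rho .
\]
\end{theorem}

\begin{theorem}\label{threshold}
We have $\rho>0$ if and only if $R_*>1$.
\end{theorem}

\section{Properties of the forward branching process}\label{forward}

Let $N_r$ be the number of individuals of generation $r+1$ that receive an arc directly
from a member of $\Z^f_r$. Note that $N_r\le|\Z^f_{r+1}|$, and that $N_r=0$ if and only
if $\Z^f_{r+1}$ is empty.

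\begin{lemma}\label{growth}
For every $z\in[0,1)$, $\E[z^{N_r}]\to1-\rho$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $r\ge1$. Let $\F_r$ be generated by $\T$ down to depth $2r$, the infectious periods
of the individuals in that part, and the contact times between them. Given $\F_r$, the
variable $N_r$ is a sum of independent contributions, one from each $u\in\Z^f_r$. Let
$p_u$ be the conditional probability that the contribution of $u$ is nonzero, and put
$\Lambda_r=\sum_{u\in\Z^f_r}p_u$. Since $u$ has no children with probability $q$, we
have $1-p_u\ge q$, and so $-\log(1-p_u)\le p_u/(1-p_u)\le p_u/q$. Therefore
\[
\P(|\Z^f|<\infty\mid\F_r)\ge\prod_{u\in\Z^f_r}(1-p_u)\ge e^{-\Lambda_r/q}.
\]
By L\'evy's zero--one law the left-hand side tends to $0$ almost surely on survival, so
$\Lambda_r\to\infty$ there. Now
\[
\P(N_r=0)\le\E[z^{N_r}]\le\E\Bigl[\prod_{u\in\Z^f_r}\bigl(1-(1-z)p_u\bigr)\Bigr]
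\le\E\bigl[e^{-(1-z)\Lambda_r}\bigr],
\]
and both extremes tend to $1-\rho$.
\end{proof}

\begin{lemma}\label{sub}
If $R_*\le1$, then $\rho=0$.
\end{lemma}

\begin{proof}
Condition on $\T$, and let the path from $o$ to $u$ pass through cliques with
$m_1,\ldots,m_r$ children. Whether infection can cross a clique from one member to
another does not depend on the data of the receiving member. So the $r$ crossings, in
either direction, involve the data of disjoint sets of individuals. Hence $o\reach u$
and $u\reach o$ both have conditional probability $\pi_{m_1}\cdots\pi_{m_r}$. It follows
that, for $r\ge1$,
\[
\E[N_r]\le\E|\Z^f_{r+1}|=\E|\Z^b_{r+1}|=\E[X]\,\E[S(\check Y)]\,R_*^{\,r},
\]
which is at most a finite constant $C$ when $R_*\le1$. As $1-z^{N_r}\le(1-z)N_r$,
Lemma~\ref{growth} gives $\rho\le(1-z)C$. Let $z\uparrow1$.
\end{proof}

\section{Proofs}\label{proofs}

We prove the theorems conditionally on the degrees. Suppose that $n$ individuals and
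some cliques have prescribed degrees, with the same sum $\ell$ on each side. Give an
individual of degree $d$ that many \emph{stubs}, and a clique of degree $d$ that many
\emph{slots}. Matching stubs to slots uniformly at random yields the \emph{bipartite
configuration model}, on which the epidemic is defined as before. Let $n_d$ and $n'_d$
be the numbers of individuals and cliques of degree $d$. We assume that, for every $d$,
\begin{equation}\label{degrees}
\frac{\ell}{n}\to\mu=\E[X],\qquad \frac{n_d}{n}\to\P(X=d),\qquad
\frac{d\,n'_d}{\ell}\to\P(\check Y=d-1).
\end{equation}
Then also $dn_d/\ell\to\P(\check X=d-1)$. Here $n$ may tend to infinity along any
subsequence.

\begin{theorem}\label{cm}
Let $X$ and $Y$ be any nonnegative integer-valued random variables with finite positive
means for which \eqref{q} holds. Under \eqref{degrees}, the conclusions of Theorems
\ref{small}--\ref{threshold} hold for the bipartite configuration model.
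\end{theorem}

\begin{proof}[Proofs of Theorems \ref{small}--\ref{threshold}]
Under $\P_\omega$, among the arrays $(x_{ij})$ of edge multiplicities with given degrees
$(d_i)$ and $(d'_j)$, the probability of an array is proportional to
$1/\prod x_{ij}!$. The number of matchings that produce this array is
$\prod d_i!\prod d'_j!/\prod x_{ij}!$. So, given its degrees, $\mathbb A^{(n)}$ is a
bipartite configuration model.

Put $L=\sum_{i\le n}A_i$ and $L'=\sum_{j\le\alpha n}B_j$. By the strong law, for almost
every $\omega$ we have $L/n\to\mu$, $L'/n\to\mu$ and
$n^{-1}\sum_{i\le n}e^{-A_i}A_i^d/d!\to\P(X=d)$ for all $d$, together with the
corresponding limits for $(B_j)$. Fix such an $\omega$. The degrees of the individuals
are independent and Poisson, with means $A_iL'/(\mu n)$. Poisson laws with means $a$ and
$b$ differ by at most $|a-b|$ in total variation, so $\E_\omega[n_d/n]\to\P(X=d)$.
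Moreover, $n_d$ has variance at most $n$. Hence $n_d/n\to\P(X=d)$ in
$\P_\omega$-probability. In the same way $n'_d/n\to\alpha\P(Y=d)$, and
$\ell/n\to\mu$ because $\ell$ is Poisson with mean $LL'/(\mu n)$.

Thus \eqref{degrees} holds in $\P_\omega$-probability, so every subsequence has a further
subsequence along which it holds almost surely. Theorem~\ref{cm} and bounded convergence
give the results under $\P_\omega$, and integration over $\omega$ gives them under $\P$.
\end{proof}

The rest of this section proves Theorem~\ref{cm}.

\subsection{Small outbreaks}

The matching can be revealed one pair at a time. We select a free (that is, unpaired)
stub or slot, and its partner is then uniform among the free ones of the other kind. The
selection may depend on earlier pairings and on variables independent of the matching.
A vertex is \emph{seen} if it is a starting point of the exploration or one of its stubs
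or slots has been paired. The \emph{outcome} of a pairing is $d-1$ if it leads to a
previously unseen vertex of degree $d$, and is a \emph{collision} otherwise.

\begin{lemma}\label{pairing}
For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for all large
$n$. Given any history in which at most $\delta n$ vertices have been seen, the outcome of
pairing a stub is within $\varepsilon$ of $\check Y$ in total variation, and the outcome
of pairing a slot is within $\varepsilon$ of $\check X$.
\end{lemma}

\begin{proof}
Choose $m$ with $\P(\check Y\ge m)\le\varepsilon/2$. For $1\le d\le m$, pairing a stub has
outcome $d-1$ with probability at least $d(n'_d-\delta n)/\ell$, which tends to
$\P(\check Y=d-1)-d\delta/\mu$. The total variation distance is therefore at most
$\varepsilon/2+m^2\delta/\mu+o(1)$, which is less than $\varepsilon$ for small $\delta$ and
large $n$. Slots are treated in the same way.
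\end{proof}

Let the \emph{ball} $\Gamma_r(v)$ be the multigraph revealed by pairing all stubs and slots
of the vertices at distance less than $r$ from $v$ in the bipartite graph. We include in it
the free stubs or slots of the vertices at distance $r$.

\begin{lemma}\label{local}
Take finitely many independent, uniformly chosen individuals, and a ball of fixed radius
about each. The balls can be coupled with independent copies of $\T$ so that, whp, they are
disjoint and agree with the balls of the same radii about the roots of those copies.
\end{lemma}

\begin{proof}
The individuals are distinct whp, and their degrees converge in law to independent copies
of $X$. Explore the balls breadth first. By Lemma~\ref{pairing}, the outcomes of any fixed
number of pairings can be coupled to agree whp with the successive offspring numbers in the
trees. This suffices, since balls in $\T$ are almost surely finite.
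\end{proof}

When the coupling succeeds, we use the same infection data on both sides. Now
$|\R(v)|\ge k$ if and only if $v$ reaches at least $k$ individuals by paths of fewer than
$k$ arcs, and this is decided within $\Gamma_{2k}(v)$. The same goes for $\Su(w)$. From here
on, $v$, $w$ and $w'$ are independent uniform individuals. By Lemma~\ref{local},
\begin{equation}\label{indep}
\begin{gathered}
\{|\R(v)|\ge k\},\ \{|\Su(w)|\ge k\}\text{ and }\{|\Su(w')|\ge k\}
\text{ are asymptotically independent,}\\
\text{with limiting probabilities }\rho_k,\ \rho^b_k\text{ and }\rho^b_k,
\end{gathered}
\end{equation}
where $\rho_k=\P(|\Z^f|\ge k)\downarrow\rho$ and $\rho^b_k=\P(|\Z^b|\ge k)\downarrow\rho^b$.
In particular, the conclusion of Theorem~\ref{small} holds.

\subsection{Large outbreaks}

\begin{lemma}\label{connect}
Suppose that $R_*>1$. There is $c>0$ such that, for every $r\ge0$,
\[
\liminf_{n\to\infty}\P(v\reach w)\ge\rho^b\,\E\bigl[1-e^{-cN_r}\bigr].
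\]
\end{lemma}

\begin{proof}
By monotone convergence there is an integer $K$ such that
\[
\xi_K=\ind(\check Y\le K)\,\min\Bigl(K,\sum_{i=1}^{S(\check Y)}\check X_i\Bigr)
\]
has mean $1+2\eta$ with $\eta>0$. Take $\delta$ from Lemma~\ref{pairing} for
$\varepsilon=\eta/(2K(K+1))$, and set
\[
t_n=\Bigl\lfloor\frac{\delta n}{2(K+1)}\Bigr\rfloor,\qquad
c=\lim_{n\to\infty}\frac{t_n}{\ell}>0,\qquad \theta=\frac{\eta}{(K+1)^2}.
\]
Give each slot $a$ an exponential variable $\tau_a$ of mean $1$, independently of everything
else.

\smallskip
\emph{The two balls.} Fix $r,s\ge0$. Reveal $\Gamma_{2r+1}(v)$ and $\Gamma_{2s}(w)$, the
infectious periods of their individuals, and the contact times between individuals of the same
ball. By Lemma~\ref{local}, whp the balls are disjoint trees with at most $\delta n/2$ vertices
in total. Assume that this is so; otherwise put $N=M=0$ in what follows.

Each free slot $a$ of the first ball belongs to a clique at depth $2r+1$, whose parent we call
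$u(a)$. Reveal $\tau_a$, and call $a$ \emph{open} if $v$ reaches $u(a)$ within the ball and
$\tau_a\le\I_{u(a)}$. Call a free stub of the second ball \emph{active} if its owner reaches $w$
within that ball. Let $N$ and $M$ be the numbers of open slots and active stubs. By
Lemma~\ref{local}, $(N,M)\Rightarrow(N_r,M_s)$, where $N_r$ and $M_s$ are taken from independent
copies of $\T$. Until the last part of the proof we condition on all that has been revealed so
far.

\smallskip
\emph{The search.} Repeat the following step $t_n$ times, stopping early if no active stub is
left. A stub ceases to be active once it is paired.
\begin{enumerate}
\item[(i)] Pair an active stub, and let $y$ be its owner.
\item[(ii)] If this leads to an unseen clique with at most $K$ other slots, pair those slots too.
\item[(iii)] If (ii) was carried out without a collision, reveal the infectious periods of the new
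members and their contact times towards the other members of the clique. Activate the free stubs of
the new members that reach $y$ inside the clique, or just $K$ of these stubs if there are more.
\end{enumerate}
Every active stub belongs to a member of $\Su(w)$. A step sees at most $K+1$ new vertices, so at most
$\delta n$ are ever seen, and Lemma~\ref{pairing} applies throughout.

\smallskip
\emph{The search lasts.} The change $\Delta$ in the number of active stubs during a step lies in
$[-K-1,K-1]$. A step makes at most $K+1$ pairings, and the data used in (iii) have not been looked at
before, because they belong to previously unseen individuals. So, given the past, $\Delta$ can be
coupled to equal $\xi_K-1$ except with probability $(K+1)\varepsilon$. Its conditional mean is thus
at least $2\eta-2K(K+1)\varepsilon=\eta$. Since $|\theta\Delta|\le1$ and $e^{-x}\le1-x+x^2$ for
$|x|\le1$,
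\[
\E[e^{-\theta\Delta}\mid\text{past}]\le1-\theta\eta+\theta^2(K+1)^2=1 .
\]
Hence, if $W_t$ is the number of active stubs after $t$ steps, then $e^{-\theta W_t}$, stopped when the
search ends, is a supermartingale. The search therefore stops early with probability at most
$e^{-\theta M}$.

\smallskip
\emph{The search hits.} Open slots belong to seen cliques, so the search can pair them only in (i). Call
such a pairing a \emph{hit}. Before the first hit all $N$ open slots are free, so each step gives a hit
with conditional probability at least $N/\ell$. The probability of completing $t_n$ steps without a hit
is then at most $(1-N/\ell)^{t_n}\le e^{-Nt_n/\ell}$. Removing the conditioning, we obtain
\begin{equation}\label{hit}
\liminf_{n\to\infty}\P(\text{a hit occurs})\ge
\E\bigl[(1-e^{-cN_r}-e^{-\theta M_s})^+\bigr].
\end{equation}

\smallskip
\emph{A hit gives a path.} By Lemma~\ref{local}, $\Gamma_{2r+2}(v)$ is a tree whp. On that event the free
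slots $a$ of $\Gamma_{2r+1}(v)$ are matched to distinct individuals $y(a)$ outside $\Gamma_{2r+1}(v)$, and
we use $\tau_a$ in place of $\tau_{u(a)y(a)}$ when drawing the arcs. Given $v$, $w$ and the matching, this
only replaces some contact times by independent copies, so it does not change $\P(v\reach w)$. The
replaced variables were consulted neither in the two balls nor in the search. A hit at $a$ now means that
$v\reach u(a)$, that there is an arc from $u(a)$ to $y(a)$, and that $y(a)\reach w$. So the right-hand
side of \eqref{hit} is a lower bound for $\liminf\P(v\reach w)$. To finish, let $s\to\infty$ and use
\eqref{gw} and the independence of $N_r$ and $(M_s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cm}]
Let $F_n=n^{-1}|\R(v)|$, so that
\[
\E[F_n]=\P(v\reach w),\qquad \E[F_n^2]=\P(v\reach w,\ v\reach w').
\]
Since $v$ and $w$ are independent and uniform, each of the events
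$\{w\in\R(v),\,|\R(v)|<k\}$ and $\{v\in\Su(w),\,|\Su(w)|<k\}$ has probability at most $k/n$. Applying
\eqref{indep} and then letting $k\to\infty$ gives
\begin{equation}\label{upper}
\limsup_{n\to\infty}\E[F_n]\le\rho\rho^b,\qquad
\limsup_{n\to\infty}\E[F_n^2]\le\rho(\rho^b)^2 .
\end{equation}
On the other hand, $\liminf\E[F_n]\ge\rho\rho^b$. This is trivial if $R_*\le1$, by \eqref{gw}. If $R_*>1$,
it follows on letting $r\to\infty$ in Lemma~\ref{connect} and using Lemma~\ref{growth} with $z=e^{-c}$.

Let $J_{n,k}=\ind(|\R(v)|\ge k)$. Then $\E[J_{n,k}]\to\rho_k$ and $\E[F_nJ_{n,k}]\ge\E[F_n]-k/n$, so
\[
\limsup_{n\to\infty}\E\bigl[(F_n-\rho^bJ_{n,k})^2\bigr]
\le\rho(\rho^b)^2-2\rho(\rho^b)^2+\rho_k(\rho^b)^2=(\rho_k-\rho)(\rho^b)^2 .
\]
As $\rho_k\downarrow\rho$, we conclude that $F_n\Rightarrow T_F$, which is the assertion of
Theorem~\ref{large}.

Finally, suppose that $R_*>1$. Then $\rho^b>0$, so \eqref{upper} and Lemma~\ref{connect} with $r=0$ give
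$\rho\ge\E[1-e^{-cN_0}]$. This is positive, because $\E[T(\check Y)]>0$ implies $\P(N_0>0)>0$. Together with
Lemma~\ref{sub}, this proves the assertion of Theorem~\ref{threshold}.
\end{proof}

\section{Extension}\label{extension}

Section~6 of \cite{BST} considers the following version of a model of Newman \cite{New}. The $n$ individuals
have i.i.d.\ degrees distributed as $D$. Cliques with i.i.d.\ degrees distributed as $H$ are added until
there are as many slots as stubs, the last clique being cut short if necessary, and the matching is uniform.
It is suggested there, without proof, that the limit theorems should remain true under mild conditions.

If $D$ and $H$ have finite positive means, then by the strong law \eqref{degrees} holds almost surely with
$X=D$ and $Y=H$. Theorem~\ref{cm} therefore shows that Theorems \ref{small}--\ref{threshold} hold for this
model whenever, in addition, $\P(D=1)>0$. This last condition cannot simply be deleted: if $D=H=2$ and
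$\I=\infty$, then $R_*=1$ but $\rho=1$.

\appendix
\section{Uniqueness for the survival equation}\label{app}

Let $\tilde\Z^f$ be the forward process when the root has $\check X$ children rather than $X$. Write $\E_x$
for expectation when the root has infectious period $x$, and $\tilde\rho(x)$ for the corresponding survival
probability. For measurable $h:[0,\infty]\to[0,1]$, put
\[
\tilde\Phi(h)(x)=1-\E_x\Bigl[\prod_{u\in\tilde\Z^f_1}\bigl(1-h(\I_u)\bigr)\Bigr].
\]
Conditioning on the first generation shows that $\tilde\rho=\tilde\Phi(\tilde\rho)$. The next result contains
Lemma~4.1 of \cite{BST}.

\begin{lemma}
The only solutions of $h=\tilde\Phi(h)$ are $0$ and $\tilde\rho$, and these are distinct if and only if $R_*>1$.
\end{lemma}

\begin{proof}
Let $h$ be a solution and put $z=1-\E[h(\I)]$. If $z=1$, then almost surely $h(\I_u)=0$ for all $u\ne o$, so
$h=\tilde\Phi(h)=0$. Suppose that $z<1$. Iterating the equation gives
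\[
1-h(x)=\E_x\Bigl[\prod_{u\in\tilde\Z^f_{r+1}}\bigl(1-h(\I_u)\bigr)\Bigr].
\]
The set of individuals counted by $N_r$ is determined without reference to the infectious periods in generation
$r+1$. So the right-hand side lies between $\P_x(N_r=0)$ and $\E_x[z^{N_r}]$. The proof of Lemma~\ref{growth}
makes no use of the law of the root's degree or infectious period, so both bounds tend to $1-\tilde\rho(x)$.
Hence $h=\tilde\rho$.

If $\tilde\rho=0$, then $\rho=0$, so $R_*\le1$ by Theorem~\ref{threshold}. Conversely, if $R_*\le1$, then the
proof of Lemma~\ref{sub} applies to $\tilde\Z^f$ with a root period distributed as $\I$, the bound now being
$\E[N_r]\le R_*^{\,r+1}$. It gives $\E[\tilde\rho(\I)]=0$, and so $\tilde\rho=0$ by the case $z=1$ above.
\end{proof}

\end{document}
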